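# Eigenfunction expansions for canonical systems by Volterra iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the spectral representation theorem for canonical systems of arbitrary order, in the form stated by Scarbrough. We construct the inverse transform first, as an isometry. Its discrepancy $X$ from the eigenfunction transform satisfies $X=S_\Delta XV$, where $S_\Delta$ is bounded and $V$ is a Volterra operator. Hence $X=0$. This one identity gives Parseval's formula, the kernel of the transform, and its surjectivity. Bounded intervals and half lines are treated together. We also give short proofs of the resolvent formula and of the reduction of quantum graphs to canonical systems.

## 1. The theorem

Let $J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}\in\mathbb C^{2n\times2n}$. A *boundary matrix* is a matrix $\alpha\in\mathbb C^{n\times 2n}$ with $\alpha\alpha^*=I$ and $\alpha J\alpha^*=0$. The kernels of boundary matrices are exactly the *Lagrangian* subspaces, those $\Lambda$ with $J\Lambda=\Lambda^\perp$. Equivalently, $\dim\Lambda=n$ and $\xi^*J\eta=0$ for $\xi,\eta\in\Lambda$.

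We work on $\mathcal I=[0,b]$ (the *regular case*) or on $\mathcal I=[0,\infty)$ (the *half line*, $b=\infty$). Let $H(x)\ge0$ be a $2n\times2n$ matrix function that is integrable on compact subsets of $\mathcal I$. Let $\mathcal H=L^2_H(0,b)$, with $\langle g,h\rangle=\int_0^b g^*Hh$.

A *pair* $(y,h)$ consists of a locally absolutely continuous function $y$ on $\mathcal I$ of finite norm and an element $h\in\mathcal H$ such that $Jy'=-Hh$. On the half line, let $\mathcal D$ be the space of all pairs. In the regular case, fix a boundary matrix $\beta$ and let $\mathcal D$ consist of the pairs with $\beta y(b)=0$. Fix a boundary matrix $\alpha$, and let $\mathcal S\subset\mathcal H\times\mathcal H$ be the relation represented by
$$\{(y,h)\in\mathcal D:\ \alpha y(0)=0\}.$$
We assume:

- **(H1)** $\mathcal S$ is self-adjoint.
- **(H2)** If $\xi\in\ker\alpha$ and $H\xi=0$ a.e., then $\xi=0$.

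Scarbrough [S] assumes that $H$ is *definite*, meaning that (H2) holds for all $\xi\in\mathbb C^{2n}$. On the half line he also assumes that both deficiency indices are $n$. These assumptions imply (H1) by [BHSW, Corollaries 5.7 and 5.12], which [S, §2] also takes as its starting point. So our setting includes his.

Write $\mathcal S(0)=\{h:(0,h)\in\mathcal S\}$. Let $P$ be the orthogonal projection onto $\overline{D(\mathcal S)}=\mathcal S(0)^\perp$, and let $S$ be the self-adjoint operator part of $\mathcal S$ in this subspace.

Let $u,v$ be the $2n\times n$ solutions of $Jy'=-zHy$ with
$$u(0,z)=-J\alpha^*,\qquad v(0,z)=\alpha^*.$$
For $L\in\mathcal I$, let $\mathcal H_L$ consist of the elements of $\mathcal H$ supported in $[0,L]$. The union $\mathcal H_c$ of these spaces is dense in $\mathcal H$, and equals $\mathcal H$ in the regular case. Put
$$\hat h(t)=\int_0^b u(x,t)^*H(x)h(x)\,dx\qquad(h\in\mathcal H_c,\ t\in\mathbb R).$$

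**Theorem 1.** *Assume (H1) and (H2).*

*(a) For each nonreal $z$ there is a unique matrix $m(z)$ such that every column $y$ of $f(\cdot,z)=v(\cdot,z)+u(\cdot,z)m(z)$ satisfies $(y,zy)\in\mathcal D$.*

*(b) The function $m$ is holomorphic on $\mathbb C\setminus\mathbb R$ and has a Herglotz representation*
$$m(z)=A+Bz+\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\rho(t),\qquad A=A^*.\tag{1}$$
*The multivalued component $l=(I-P)f(\cdot,z)$ is independent of $z$, and $B=\int_0^b l^*Hl$. If $H$ is definite, then $\operatorname{Im}m(z)>0$ for $\operatorname{Im}z>0$.*

*(c) The map $h\mapsto\hat h$ extends to a spectral representation $U:\mathcal H\to L^2(\rho)$. That is, $U$ maps $\overline{D(\mathcal S)}$ isometrically onto $L^2(\rho)$, its kernel is $\mathcal S(0)$, and $U\mathcal SU^*$ is multiplication by $t$.*

This contains the main theorem of [S], Theorem 4.9, together with Theorems 4.2 and 4.4 and the spectral representation in Theorem 3.4. Section 4 adds the explicit formulas of [S], and Section 5 proves its theorems on graphs.

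Besides existence, uniqueness and continuous dependence for linear differential equations, the proof uses three standard facts.

1. *The spectral theorem* [BHS, Ch. 1]. Let $E$ be the spectral measure of $S$, extended by zero on $\mathcal S(0)$. Then $E(\mathbb R)=P$, and $R(z):=(\mathcal S-z)^{-1}=\int(t-z)^{-1}dE(t)$ for nonreal $z$.
2. For a locally finite nonnegative matrix measure $\rho$, the space $L^2(\rho)$ is complete, and bounded functions of bounded support are dense in it [DS, §XIII.5].
3. The data $A,B,\rho$ in (1) are determined by $m$ [GT]. This is needed only to speak of *the* measure of $m$.

## 2. Earlier proofs and what is new

Expansion theorems of this kind predate [S]. For Hamiltonian systems they are due to Dijksma–Langer–de Snoo, Hinton–Schneider, Kac and others; see the introduction of [AMM]. Albeverio, Malamud and Mogilevskii [AMM, M] treat more general definite systems and boundary conditions. Ghatasheh and Weikard [GW] allow measure coefficients and do not assume definiteness. The principal methods are the following.

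- **Approximation.** Expand on bounded intervals and pass to the limit using Weyl disks [Kra, R].
- **Stieltjes inversion.** Construct the Green kernel and pass to the real axis to obtain Parseval's formula. Then determine the range of the transform by a separate argument. See [AMM, M] and, for $n=1$, [BHS, §7.8 and Appendix B]. This is the most direct earlier route that I know.
- **Directing functionals.** Apply Krein's abstract expansion theorem [Kre], extended to relations by Langer and Textorius [LT2]. Derkach [D] gives a recent treatment using rigged spaces and boundary triples.
- **Ordered spectral representations.** In [S], an abstract representation is shown to have integral kernels by a Hilbert–Schmidt argument. The kernels are glued together and shown to solve the equation for almost every $t$. The measure and the coefficient $B$ are identified afterwards.

The contribution here is the proof of (c) in Steps 3 and 4 below, which I have not found in the literature. It uses no Green kernel, no limit from nonreal to real $z$, no approximating problems, no multiplicity theory and no abstract expansion theorem. Surjectivity needs no argument of its own. The one substantive estimate is the factorial bound for an iterated integral.

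The ingredients are classical. Step 2 is the usual $Q$-function computation of Krein–Langer and Langer–Textorius [LT1]. The isometry in Step 3 is the cyclic-subspace model from the spectral theorem. Identity (9) is Krein's directing property, used only at the spectral parameter $0$. The iteration is an elementary case of the Sylvester–Rosenblum uniqueness principle [Ro].

## 3. Proof of Theorem 1

If $Jy'=-Hh$ and $Jw'=-Hg$, the product rule gives
$$(y^*Jw)'=h^*Hw-y^*Hg.\tag{2}$$
For $h\in\mathcal H_c$ define
$$(Vh)(x)=-J\int_x^bH(s)h(s)\,ds.$$
If $h\in\mathcal H_L$, then $Vh$ is continuous and vanishes for $x\ge L$. In particular $V\mathcal H_L\subset\mathcal H_L$. Since $u(x,0)^*=\alpha J$, we have
$$(Vh,h)\in\mathcal D,\qquad \alpha(Vh)(0)=-\hat h(0).\tag{3}$$

### Step 1. The Weyl solution

The map $h\mapsto\hat h(0)$ takes $\mathcal H_c$ onto $\mathbb C^n$. Indeed, suppose $c$ is orthogonal to its range, and put $\xi=J\alpha^*c\in\ker\alpha$. Testing with $h=\chi_{[0,L]}\xi$ gives $H\xi=0$ a.e., so $c=0$ by (H2). Thus, by (3), adding a pair $(Vh,h)$ can give $\alpha y(0)$ any prescribed value.

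For $(y,h),(w,g)\in\mathcal D$, integrating (2) gives
$$\lim_{x\to b}y(x)^*Jw(x)=y(0)^*Jw(0)+\langle h,w\rangle-\langle y,g\rangle .$$
The left side does not change when pairs of the form (3) are added. To evaluate it, we may therefore assume $\alpha y(0)=\alpha w(0)=0$. The right side then vanishes, because $\ker\alpha$ is Lagrangian and $\mathcal S$ is symmetric. So for all pairs in $\mathcal D$,
$$\lim_{x\to b}y^*Jw=0,\qquad \langle y,g\rangle-\langle h,w\rangle=y(0)^*Jw(0).\tag{4}$$

Let $z$ be nonreal and $c\in\mathbb C^n$. Choose $(w,g)\in\mathcal D$ with $\alpha w(0)=c$. Since $\mathcal S-z$ is onto, there is $(w_1,g_1)\in\mathcal D$ with $\alpha w_1(0)=0$ and $g_1-zw_1=g-zw$. Then $y=w-w_1$ satisfies
$$(y,zy)\in\mathcal D,\qquad \alpha y(0)=c.$$
The difference of two such solutions has norm zero, because $z$ is not an eigenvalue. By the differential equation it is constant, and by (H2) it vanishes. The matrix solutions with $\alpha f(0)=I$ are exactly those of the form $v+um$. This proves (a).

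### Step 2. The measure

Define $\gamma_z:\mathbb C^n\to\mathcal H$ by $\gamma_zc=f(\cdot,z)c$, and put $\gamma=\gamma_i$. The difference $f(\cdot,z)-f(\cdot,i)$ satisfies the boundary condition at $0$. Hence $\big((\gamma_z-\gamma)c,\,(z-i)\gamma c\big)\in\mathcal S-z$, that is,
$$\gamma_z=\gamma+(z-i)R(z)\gamma.\tag{5}$$
Inserting $f(0,z)=\alpha^*-J\alpha^*m(z)$ into (4) gives
$$m(z)-m(\zeta)^*=(z-\bar\zeta)\gamma_\zeta^*\gamma_z.\tag{6}$$
In particular $\operatorname{Im}m(i)=\gamma^*\gamma$. Take $\zeta=i$ in (6) and substitute (5):
$$\begin{aligned}m(z)&=\operatorname{Re}m(i)+z\gamma^*\gamma+(1+z^2)\gamma^*R(z)\gamma\\
&=\operatorname{Re}m(i)+z\gamma^*(I-P)\gamma+\int\frac{1+tz}{t-z}\,\gamma^*dE(t)\gamma .\end{aligned}$$
This is (1), with
$$B=\gamma^*(I-P)\gamma,\qquad d\rho(t)=(1+t^2)\,\gamma^*dE(t)\gamma.\tag{7}$$
It also shows that $m$ is holomorphic and that $m(\bar z)=m(z)^*$.

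Since $(I-P)R(z)=0$, formula (5) gives $(I-P)\gamma_z=(I-P)\gamma$. So $l$ is independent of $z$, and $B=\int l^*Hl$. If $H$ is definite, nonzero solutions have nonzero norm, and (6) with $\zeta=z$ gives $\operatorname{Im}m(z)>0$ for $\operatorname{Im}z>0$. This proves (b).

### Step 3. The inverse transform

For a bounded scalar Borel function $\phi$ of bounded support and $c\in\mathbb C^n$, set
$$W(\phi c)=\int(t-i)\phi(t)\,dE(t)\,\gamma c .$$
By (7), $\langle W(\phi c),W(\psi c')\rangle=\int\bar\phi\psi\;c^*d\rho\,c'$. So $W$ extends to a well-defined linear isometry from $L^2(\rho)$ into $P\mathcal H$. It satisfies
$$W(\psi F)=\Big(\int\psi\,dE\Big)WF\qquad\text{for bounded Borel }\psi .\tag{8}$$

### Step 4. The iteration

**Claim.** *If $h\in\mathcal H_c$ and $\Delta=[-r,r]$, then $E(\Delta)h=W(\chi_\Delta\hat h)$.*

Fix $L\in\mathcal I$. Put $S_\Delta=\int_\Delta t\,dE(t)$, so that $\|S_\Delta\|\le r$. Define
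$$Xh=E(\Delta)h-W(\chi_\Delta\hat h)\qquad(h\in\mathcal H_L).$$
The operator $X$ is bounded by the Cauchy–Schwarz inequality, because $u$ is bounded on $[0,L]\times\Delta$ and $\rho(\Delta)$ is finite.

Let $c=\hat h(0)$. Integrate (2) for the functions $u(\cdot,t)$ and $Vh$ over $[0,L]$. Using $u(0,t)^*J=-\alpha$ and (3), we get
$$\hat h(t)=c+t\,\widehat{Vh}(t).\tag{9}$$
By (8), it follows that
$$W(\chi_\Delta\hat h)=W(\chi_\Delta c)+S_\Delta W(\chi_\Delta\widehat{Vh}).\tag{10}$$

On the other hand, (3) shows that $(Vh+\gamma c,\ h+i\gamma c)\in\mathcal S$. Hence $E(\Delta)(h+i\gamma c)=S_\Delta(Vh+\gamma c)$. By the definition of $W$, this says
$$E(\Delta)h=W(\chi_\Delta c)+S_\Delta E(\Delta)Vh.\tag{11}$$
Subtracting (10) from (11) gives
$$X=S_\Delta XV.$$

Let $\mu(x)=\int_x^L\|H(s)\|\,ds$ and $C=\max|Vh|$. By induction, $|V^{j+1}h(x)|\le C\mu(x)^j/j!$ on $[0,L]$. Therefore
$$\|Xh\|=\|S_\Delta^{\,j+1}XV^{j+1}h\|\le r^{j+1}\|X\|\,\frac{C\mu(0)^{j+1/2}}{j!}\longrightarrow0 .$$
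This proves the claim.

The claim gives $\|\chi_\Delta\hat h\|_{L^2(\rho)}\le\|h\|$. Letting $r\to\infty$, we obtain $\hat h\in L^2(\rho)$ and
$$Ph=W\hat h\qquad(h\in\mathcal H_c).$$
The range of $W$ is closed and contains $P\mathcal H_c$, so $W$ is unitary onto $P\mathcal H$. Put $U=W^*:\mathcal H\to L^2(\rho)$. Then $U$ maps $P\mathcal H$ unitarily onto $L^2(\rho)$, its kernel is $\mathcal S(0)$, and $Uh=W^*Ph=\hat h$ on $\mathcal H_c$. By (8), $U$ carries the spectral measure of $S$ to that of multiplication by $t$. This proves (c). ∎

## 4. Explicit formulas

None of the following was needed above.

**Proposition 2.** *Assume (H1) and (H2), and let $z$ be nonreal.*

*(a) For $h\in\mathcal H$, the function $y$ with $(y,zy+h)\in\mathcal D$ and $\alpha y(0)=0$, which represents $R(z)h$, is*
$$y(x)=f(x,z)\int_0^xu(s,\bar z)^*Hh\,ds+u(x,z)\int_x^bf(s,\bar z)^*Hh\,ds.$$

*(b) We have $(U\gamma_zc)(t)=c/(t-z)$. If $F\in L^2(\rho)$ has compact support, then $(U^*F)(x)=\int u(x,t)\,d\rho(t)F(t)$.*

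*(c) If solutions $\varphi_j=u(\cdot,t)c_j$ with $(\varphi_j,t\varphi_j)\in\mathcal D$ form an orthonormal basis of $\ker(S-t)$, then $\rho(\{t\})=\sum_jc_jc_j^*$.*

*Proof.* (a) Write $u,f$ for the solutions at $z$, and $\tilde u,\tilde f$ for those at $\bar z$. By (2), (4) and the condition at $0$,
$$(\tilde u^*Jy)(x)=-\int_0^x\tilde u^*Hh,\qquad(\tilde f^*Jy)(x)=\int_x^b\tilde f^*Hh .$$
Likewise $\tilde u^*Ju=\tilde f^*Jf=0$ and $\tilde f^*Ju=-\tilde u^*Jf=I$. The matrix $(f\ \ u)$ is invertible at every $x$. Writing $y(x)=f(x)c+u(x)c'$, we read off $c=-(\tilde u^*Jy)(x)$ and $c'=(\tilde f^*Jy)(x)$.

(b) By (5), $E(\Delta)\gamma_zc=W\big(\chi_\Delta c/(t-z)\big)$ for bounded $\Delta$. This gives the first formula. For the second, apply Fubini's theorem to $\langle h,U^*F\rangle=\int\hat h^*\,d\rho\,F$ with $h\in\mathcal H_c$.

(c) Formula (4), applied to $f(\cdot,i)$ and $\varphi_j$, gives $(t+i)\gamma^*\varphi_j=c_j$. Insert this into (7). ∎

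In the regular case the kernel in (a) is bounded. So the resolvent is Hilbert–Schmidt and the spectrum is discrete. By (1) and (c), $m$ is then meromorphic, with poles exactly at the eigenvalues. At all other points $\beta u(b,z)$ is invertible by (H2), and $\beta f(b,z)=0$ gives $m(z)=-(\beta u(b,z))^{-1}\beta v(b,z)$. This recovers the remaining statements of [S, §3].

## 5. Graphs

We now prove [S, Theorems 5.1, 6.4 and 7.2]. The folding construction is Scarbrough's, and the transformation of the Schrödinger equation is classical. We shorten the verification by proving self-adjointness directly on the graph.

Consider a graph with $k$ edges, each carrying a real $2\times2$ coefficient $H_e\ge0$. The first $\ell$ edges are finite, with $H_e$ integrable. We rescale them to $[-1,1]$, replacing $H_e(x)$ on $[-r,r]$ by $rH_e(rx)$.

The other edges are *leads* $[-1,\infty)$. As in [S, §6], on a lead $H_e$ is definite and integrable on compact sets, but not integrable. By the classical limit point theorem [R, Ch. 3], the solutions of finite norm on a lead form a one-dimensional space for each nonreal $z$. Hence (H1), (H2) and (4) hold on each lead, for any boundary matrix at $-1$.

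Let $N=\operatorname{diag}(-1,1)$, so that $NJN=-J$. Identify $(\mathbb C^2)^j$ with $\mathbb C^{2j}$ by listing the first components first. This turns $J\oplus\dots\oplus J$ into $J$. Put $d=k+\ell$ and
$$\Gamma y=\big((Ny_e(-1))_{e\le k},\ (y_e(1))_{e\le\ell}\big)\in\mathbb C^{2d}.$$
For a boundary matrix $\beta\in\mathbb C^{d\times2d}$, let $\mathcal S_G$ be the relation in $\mathcal H_G=\bigoplus_eL^2_{H_e}$ represented by the edgewise pairs with $\beta\Gamma y=0$. The vertex conditions of [S] are of this form.

**Theorem 3.**

*(a) The relation $\mathcal S_G$ is self-adjoint.*

*(b) There are an explicit half-line system of order $4k$, a Hilbert space $\mathcal K$, and a unitary identification $\mathcal H=\mathcal H_G\oplus\mathcal K$ under which*
$$\mathcal S=\mathcal S_G\oplus(\{0\}\times\mathcal K).$$
*In particular, the operator parts are unitarily equivalent. If there are no leads, $\mathcal S_G$ is itself unitarily equivalent to a regular system of order $4k$ on $[0,1]$.*

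*(c) The boundary matrix of the half-line system can be chosen so that (H2) holds. Thus Theorem 1 and Proposition 2 give a spectral representation and the resolvent of $\mathcal S_G$.*

*(d) Let $-d^2/dx^2+q_e$ be a Schrödinger operator on the graph, with $q_e$ real, integrable on compact sets, and limit point on the leads. Impose conditions of the above form on the vectors $(y_e',y_e)^{\mathsf T}$. Then this operator is unitarily equivalent to some $\mathcal S_G$ on the same graph.*

*Proof.* (a) For edgewise pairs $(y,h)$ and $(w,g)$, formulas (2) and (4) give
$$\langle h,w\rangle-\langle y,g\rangle=(\Gamma y)^*J\Gamma w.\tag{12}$$
So $\mathcal S_G$ is symmetric, and it suffices to show that $\mathcal S_G-z$ is onto for nonreal $z$.

Let $\mathcal N_z$ be the space of edgewise solutions of $Jy'=-zH_ey$ of finite norm, regarded as functions. It has dimension $d$, and $\Gamma$ is injective on it. By (12) and a dimension count, $(\Gamma\mathcal N_z)^\perp=J\Gamma\mathcal N_{\bar z}$. Hence
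$$(\Gamma\mathcal N_z+\ker\beta)^\perp=J(\Gamma\mathcal N_{\bar z}\cap\ker\beta).$$

Given $h\in\mathcal H_G$, choose an edgewise pair $(y,zy+h)$, using the resolvent on each lead. If $w\in\mathcal N_{\bar z}$ and $\beta\Gamma w=0$, then $\|w\|=0$ by symmetry. So (12) gives $(\Gamma y)^*J\Gamma w=\langle h,w\rangle=0$. It follows that $\Gamma y\in\Gamma\mathcal N_z+\ker\beta$. Subtracting an element of $\mathcal N_z$ from $y$, we obtain $(y,h)\in\mathcal S_G-z$.

(b) Cut each edge at $0$ and reflect its left half:
$$y_e^-(x)=Ny_e(-x),\qquad H_e^-(x)=NH_e(-x)N\qquad(0\le x\le1).$$
This preserves norms and the equation $Jy'=-Hh$. Write $y_e^+$ for the right half. Continuity at the cuts becomes $y_e^+(0)=Ny_e^-(0)$. These conditions define a Lagrangian subspace $\Lambda=\ker\alpha$ of $\mathbb C^{4k}$.

On $[0,1]$, let $H_{\rm fin}$ be the direct sum of the coefficients of the $d$ finite half edges. The corresponding block $Y$ of the folded function satisfies $Y(1)=\Gamma y$. If there are no leads, this is the required regular system, with boundary matrices $\alpha$ and $\beta$.

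In general, extend $H_{\rm fin}$ by $\beta^*\beta$ on $(1,\infty)$. Set
$$H=H_{\rm fin}\oplus\bigoplus_{e>\ell}H_e\quad\text{on }[0,\infty),\qquad\mathcal K=L^2_{\beta^*\beta}(1,\infty).$$
Folding identifies $\mathcal H$ with $\mathcal H_G\oplus\mathcal K$. On $(1,\infty)$ the first block of the equation reads $Y'=J\beta^*\beta g$ with $g\in\mathcal K$. Since $\beta J\beta^*=0$, the function $\beta Y$ is constant there, whatever $g$ is. Thus $Y$ has finite norm on $(1,\infty)$ exactly when $\beta Y(1)=0$, and that norm is then zero. This is the asserted decomposition. With (a), it gives (H1).

(c) Let $Z=\{\xi\in\Lambda:H\xi=0\text{ a.e.}\}$. The subspace $\Lambda'=(\Lambda\ominus Z)\oplus JZ$ is Lagrangian.

For $\xi\in Z$ and any pair $(y,h)$, the function $\xi^*Jy$ is constant by (2). It tends to $0$ at infinity: on the leads this is (4), and in the first block both vectors lie in $\ker\beta$ for $x>1$. Hence $y(0)\perp JZ$. So, for pairs, $y(0)\in\Lambda'$ is equivalent to $y(0)\in\Lambda\ominus Z$.

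Constants in $Z$ have norm zero, so $\Lambda'$ and $\Lambda$ define the same relation. Finally, if $\xi\in\Lambda'$ and $H\xi=0$ a.e., then $(\xi,0)$ is a pair. Therefore $\xi\in(\Lambda\ominus Z)\cap Z=\{0\}$, which is (H2).

(d) Work on each edge before rescaling. Choose real solutions $p_1,p_2$ of $p''=q_ep$ such that
$$T=\begin{pmatrix}p_1'&p_2'\\p_1&p_2\end{pmatrix}$$
equals $I$ at the left endpoint. Then $\det T=1$. Put $p=(p_1\ \ p_2)$ and $H_e=p^*p$. This coefficient is definite, and on a lead it is not integrable, by the limit point assumption. Since $p$ never vanishes, $Y\mapsto pY$ is unitary from $L^2_{H_e}$ onto $L^2$.

Because $TJp^*=(-1,0)^{\mathsf T}$, the equation $JY'=-H_eh$ is equivalent to
$$(TY)'=\begin{pmatrix}0&q_e\\1&0\end{pmatrix}TY-\begin{pmatrix}ph\\0\end{pmatrix}.$$
With $y=pY$, this says that $TY=(y',y)^{\mathsf T}$ and $-y''+q_ey=ph$. Since $T^*JT=J$, a Lagrangian condition on the boundary values of $TY$ is a Lagrangian condition on those of $Y$. ∎

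Part (c) is needed because the folded system, which is taken to be definite in the proof of [S, Proposition 6.3], need not be so. For example, $Z\neq\{0\}$ if a finite edge has $H_e=\operatorname{diag}(1,0)$ and the vertex conditions for that edge are that the first component vanishes at both ends.
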